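\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[title]{appendix}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Posted Bonuses for Private Findings: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent An agent who experiments for a principal may privately learn that the project is good before he completes it. \citet{li} shows that the principal can do no better than to post a sequence of success bonuses that ignores what the agent reports. I give a short, self-contained proof of this theorem, including its claims about the shape of the bonuses and the length of experimentation. The proof indexes payments by the number of times the agent has worked and follows two numbers backward: his continuation payoff, and his continuation payoff in the good state. Incentive compatibility bounds each from below by a nonnegative combination of their successors, and posted bonuses meet the bounds exactly. No multipliers are constructed. One argument covers private and contractible findings, finite and infinite horizons, and random contracts with general messages.
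\end{abstract}

\section{Introduction}

A researcher often knows that a project is sound well before he can deliver it. An engineer paid to build a new battery, for example, may see from a bench test that the chemistry works, months before he has a cell that passes certification. His sponsor would like to hear of this \emph{finding}. It tells her that the project is worth continuing, and that a smaller reward for \emph{success} would now keep him working. For the second reason, he would rather not tell her.

\citet{li} models this conflict and shows that it removes all value from reports. The sponsor optimally posts one sequence of success bonuses. The bonuses rise up to a deadline and then drop to a level at which only an agent with a finding goes on. The deadline is no later than it would be with a contractible finding, and that deadline is in turn no later than the efficient one.

Li's proof, the only one I know of, is long. It treats the cheapest implementation of a finite schedule as a linear program, constructs multipliers recursively, and checks that they have the right signs and cancel the right transfers. It does so twice, for private and for contractible findings. Two truncation arguments then exclude infinite schedules. Finally, to cover contracts that randomize or pause, it reduces them to trees of recommendations and repeats the duality argument on the tree. Is there a direct reason why posted bonuses are cheapest?

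I show that there is, using two observations. First, the incentive constraints that matter are linear, so they can be averaged. If payments are indexed by the number of times the agent has worked, and not by the date, any contract averages to a few sequences of numbers. Discounting, deadlines, pauses and randomization affect the constraints only through the expected discounted cost of each trial.

Second, these sequences obey a monotone recursion. Let $V_j$ be the agent's continuation payoff before his $j$-th trial, suitably scaled, and let $H_j$ be his continuation payoff given that the project is good. Once the bonus is eliminated, incentive compatibility gives
\[
\begin{pmatrix}V_j\\ H_j\end{pmatrix}\ \ge\ (\text{a cost term})+M_j\begin{pmatrix}V_{j+1}\\ H_{j+1}\end{pmatrix},
\]
where the matrix $M_j$ is positive and does not depend on the contract. Iterating bounds the agent's rent from below, and posted bonuses turn every inequality into an equality. Privacy of the finding raises one entry of $M_j$ and changes nothing else. This orders the deadlines.

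\paragraph{Literature review.} The model, the contracts and both theorems below are due to \citet{li}. I use none of his results, but I borrow several of his devices. His treatment of infinite and general contracts (Online Appendices D.3 and D.4) uses state-contingent continuation payoffs, lets an informed agent simulate a later finding, and eliminates the bonus to obtain a recursion for the gap between the two states. There the recursion serves to sign the terminal term of the duality argument. My contribution is to show that in the coordinates $(V_j,H_j)$ the same elimination yields the entire lower bound, for either kind of finding, and that averaging makes the tree unnecessary. Counting trials along a path, the final summation by parts, and the way I check the candidate's incentive constraints also follow his paper.

The rent that an experimenter earns because shirking keeps him optimistic is familiar from \citet{bh}, \citet{hs}, \citet{hkl} and \citet{moroni}, as is the backward construction of bonuses from binding constraints. \citet{gt} and \citet{cs} study other problems in which progress is privately observed. Carrying a second continuation payoff to account for a deviator's private information goes back to \citet{fp}; see also \citet{williams} and \citet{pj}. Attaching random outcomes to trials and not to dates is standard for bandits \citep{ls}.

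\section{Model}\label{sec:model}

\paragraph{Environment.} A principal (she) and an agent (he) are risk neutral and discount by $\delta\in(0,1]$. Neither observes the state $\omega\in\{H,L\}$, and both assign probability $\mu_0\in(0,1)$ to $H$. In each period $t=1,2,\dots$ the agent privately either shirks, which costs and yields nothing, or works at cost $c>0$. I call a period of work a \emph{trial}.

\paragraph{Success and finding.} A trial succeeds with probability $p_\omega$, where $0<p_L<p_H<1$. Success is public, pays the principal $\pi$, and ends the game. Throughout, $p_L\pi<c<p_H\pi$. In state $H$ only, an unsuccessful trial yields a finding with probability $q\in(0,1)$. A finding comes at most once and does nothing but reveal the state; the agent is \emph{informed} after it and \emph{uninformed} before.\footnote{Li also lets a finding coincide with a success. The game then ends, and no contract of his conditions on the coincidence, so I count it as a success. His $q_H$ is my $q$, and his $P_{t-1}$ is my $P_t$.} A trial with neither a success nor a finding is \emph{silent}. In state $H$, an uninformed agent's trial thus yields a finding or silence with the respective probabilities
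\[
f:=(1-p_H)q,\qquad \gamma:=(1-p_H)(1-q).
\]
Let $\rho:=\gamma/(1-p_L)\in(0,1)$. After $j-1$ silent trials, the agent's odds on $H$ and his probability of success are
\[
\theta_j:=\frac{\mu_0}{1-\mu_0}\,\rho^{\,j-1},\qquad P_j:=\frac{m_j}{1+\theta_j},\qquad\text{where } m_j:=p_L+p_H\theta_j .
\]
I treat two regimes together. The finding is \emph{contractible}, written $\varepsilon=0$, if it enters the public history. It is \emph{private}, written $\varepsilon=1$, if only the agent sees it.

\paragraph{Contracts.} The principal commits to a contract. In each period the contract makes an announcement before effort is chosen, receives a message from the agent if there is no success, and pays him a nonnegative transfer. Announcements and messages lie in finite sets. The contract may depend measurably on the public history and on a random draw of its own, independent of the state and the outcomes.

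A \emph{direct mechanism} is a deterministic contract that asks only for a report of the finding (and for nothing if $\varepsilon=0$). It recommends work in periods $1,\dots,n_0$ until a finding is reported, and for $n_{1k}$ further periods after a report in period $k$. The \emph{uninformed duration} $n_0$ and the \emph{informed durations} $n_{1k}$ may be infinite, and together they form the \emph{schedule}. Transfers may include success bonuses, wages, severance, and a lump sum upon a report. The \emph{obedient} agent works when asked and reports a finding at once.\footnote{Li's direct mechanisms end with their schedules. Here the agent could go on working afterward, but he would be paid nothing for it, so the option affects no incentive constraint.}

\paragraph{Principal's problem.} The agent's payoff $U_A$ is his expected discounted transfers less effort costs. The surplus $S$ is expected discounted revenue less effort costs, and the principal receives $U_P:=S-U_A$. In state $\omega$ the expected number of trials is at most $1/p_\omega$, so $S$ is bounded and $U_A$ is well defined. A contract together with a strategy, possibly mixed, is \emph{feasible} if the strategy maximizes $U_A$ and $U_A<\infty$. (An infinite $U_A$ would give the principal $-\infty$.) A direct mechanism is feasible if it is so with the obedient strategy. The principal maximizes $U_P$ over all feasible pairs.

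\subsection{Which Deviations Are Needed?}\label{sec:deviations}

Fix a contract and a strategy with $U_A<\infty$, and let $\xi$ collect all the randomization of both. Play is determined by $\xi$ and the outcomes of successive trials, which are independent of $\xi$. The \emph{silent path} is the play that results when every trial is silent. It depends on $\xi$ alone. Let $\tau_j$ be the date of its $j$-th trial, with $\tau_j:=\infty$ if there is none and $\tau_0:=1$, and set
\[
d_j:=\mathbb E\big[\delta^{\tau_j-1}\mathbf 1\{\tau_j<\infty\}\big],\qquad c_j:=c\,d_j .
\]
Under obedience in a direct mechanism, $d_j=\delta^{j-1}$ for $j\le n_0$ and $d_j=0$ for $j>n_0$. Define three more sequences, each discounted to period $1$ and averaged over $\xi$:
\begin{itemize}[nosep]
\item $w_j\ge0$ is the sum of the transfers on the silent path in the periods $\tau_{j-1}\le t<\tau_j$;
\item $B_j\ge0$ is the transfer in period $\tau_j$ if $j-1$ silent trials are followed by a success;
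\item $Y_j$ is the agent's expected payoff from just after trial $j$ if $j-1$ silent trials are followed by a finding.
\end{itemize}
Realizations with $\tau_j=\infty$ contribute zero to $B_j$ and $Y_j$. After $j-1$ silent trials, the agent's continuation payoffs in the two states, discounted and averaged in the same way, satisfy
\begin{align}
H_j&=w_j-c_j+p_HB_j+fY_j+\gamma H_{j+1},\label{eq:H}\\
L_j&=w_j-c_j+p_LB_j+(1-p_L)L_{j+1}.\label{eq:L}
\end{align}
As transfers are nonnegative, $H_j,Y_j\ge-c/p_H$ and $L_j\ge-c/p_L$. Each of $w_j$, $B_j$, $Y_j$, $H_j$ and $L_j$ enters $U_A=\mu_0H_1+(1-\mu_0)L_1$ with a positive weight, so all are finite. Let
\[
V_j:=\theta_jH_j+L_j,\qquad\text{so that}\qquad U_A=(1-\mu_0)V_1 .
\]
The agent can quit working, skip one trial, or conceal a private finding. These three deviations give all the constraints I need.

\begin{lemma}\label{lem:ic}
Every feasible pair satisfies, for all $j\ge1$,
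\begin{align}
V_j&\ge0,\tag{Q}\label{eq:Q}\\
V_j&\ge(1+\theta_j)w_j+\theta_jH_{j+1}+L_{j+1},\tag{S}\label{eq:S}\\
Y_j&\ge\varepsilon H_{j+1}.\tag{C}\label{eq:C}
\end{align}
\end{lemma}

\emph{Proof}. See Appendix~\ref{app:ic}.

\medskip

In a direct mechanism, \eqref{eq:S} says that shirking in period $j$ alone does not pay. This is the constraint that Li calls effort obedience.

\subsection{First-Best Schedule}

Since $p_H\pi>c$, the surplus after a finding is largest when the agent works without pause until success. At the date of the finding it is then worth $W:=\delta(p_H\pi-c)/[1-\delta(1-p_H)]$. Summing over the trials of an uninformed agent gives, for any contract and strategy,
\begin{equation}\label{eq:surplus}
S\le\sum_{j\ge1}d_js_j,\qquad s_j:=(1-\mu_0)(1-p_L)^{j-1}\big[\theta_j(p_H\pi-c+fW)+p_L\pi-c\big],
\end{equation}
with equality if an informed agent always works. The bracket decreases strictly to $p_L\pi-c<0$. Hence there is a finite $n_0^{FB}\ge0$ such that $s_j>0$ exactly when $j\le n_0^{FB}$. This is the shortest uninformed duration of a surplus-maximizing schedule.

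\section{Contractible Findings}

The main theorem refers to the contractible regime, so I solve that regime too. The bonus $\underline b:=c/p_H$ just covers an informed agent's cost. For finite $n$, let $\phi^{CF}(n)$ be the direct mechanism with uninformed duration $n$ and infinite informed durations that pays only success bonuses: $\underline b$ after a finding and, before one,
\begin{equation}\label{eq:cf}
b^{CF}(n;n):=\frac{c}{P_n},\qquad b^{CF}(t;n):=(1-\delta)\frac{c}{P_t}+\delta\,b^{CF}(t+1;n)\quad(t<n).
\end{equation}
Write $n_0^{CF}$ for the shortest uninformed duration of an optimal direct mechanism in this regime. Its existence is part of the following result.

\begin{theorem}[Li, 2026, Theorem 1]\label{thm:cf}
Suppose the finding is contractible. Then $\phi^{CF}(n_0^{CF})$ is optimal among all contracts, and $n_0^{CF}\le n_0^{FB}$.
\end{theorem}

\emph{Proof}. See Appendix~\ref{app:theorems}.

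\section{Private Findings}

\subsection{Illustrative Example}

Li's numerical example shows the method at work. Let $c=\delta=1$, $p_H=1/2$, $p_L=q=1/10$ and $\mu_0=3/4$, and take any feasible direct mechanism with $n_0=3$. Eliminating the bonuses from Lemma~\ref{lem:ic}, as in Appendix~\ref{app:bound}, leaves
\[
\begin{aligned}
V_3&\ge0, & H_3&\ge\tfrac{16}{19},\\
V_2&\ge V_3+\tfrac34H_3,\qquad & H_2&\ge\tfrac{8}{17}+\tfrac1{17}V_3+\tfrac{61}{68}H_3,\\
V_1&\ge V_2+\tfrac32H_2 .
\end{aligned}
\]
Substituting from the top down gives $U_A=V_1/4\ge21/34$. The posted bonuses $(3.57,3.61,3.68,2,2,\dots)$, here rounded, make all five inequalities bind, and $21/34$ is the rent that Li reports. With a contractible finding, the coefficient $61/68$ falls to $303/340$, and the same substitution gives his $117/190$.

\subsection{Main Result}

For finite $n$, the \emph{posted-bonus-sequence contract} $\phi^\ast(n)$ is the direct mechanism with uninformed duration $n$ and infinite informed durations that pays only success bonuses, whatever has been reported: $b^\ast(t;n)$ in a period $t\le n$, and $\underline b$ afterward. The numbers $b^\ast(t;n)$ are those that make \eqref{eq:S} bind for every $j\le n$; Lemma~\ref{lem:candidate} shows that they exist and are unique. Write $n_0^\ast$ for the shortest uninformed duration of an optimal direct mechanism when the finding is private. Its existence is again part of the claim.

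\begin{theorem}[Li, 2026, Theorem 2]\label{thm:main}
Suppose the finding is private. Then $\phi^\ast(n_0^\ast)$ is optimal among all contracts, and $n_0^\ast\le n_0^{CF}\le n_0^{FB}$. For every finite $n$, and in particular for $n=n_0^\ast$:
\begin{enumerate}[nosep,label=(\roman*)]
\item $b^\ast(t;n)<b^\ast(t+1;n)$ for $1\le t<n$;
\item $b^\ast(t;n)\le b^{CF}(t;n)$ for $1\le t\le n$, with equality exactly when $t=n$.
\end{enumerate}
\end{theorem}

\emph{Proof}. See Appendix~\ref{app:theorems}.

\subsection{Proof Sketch and Mechanism}

An agent who has deviated, by skipping a trial or by concealing a finding, is more optimistic than an obedient one. For a given $V_j$, the principal therefore wants $H_j$ to be small. She cannot make it zero, because she must reward success or a finding to obtain effort, and both are likelier in state $H$. Of the two, a finding is the stronger evidence of $H$. So she should reward findings as little as \eqref{eq:C} allows, and reward success just enough to satisfy \eqref{eq:S}. This choice minimizes $V_j$ and $H_j$ at the same time, and lower values of both help at every earlier trial. There is thus no trade-off across periods for multipliers to resolve.

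Lemma~\ref{lem:bound} makes this precise: in every feasible pair, the $j$-th uninformed trial costs the principal a rent of at least $d_jr_j^\varepsilon$, where $0\le r_j^0\le r_j^1$ depend only on the primitives. Lemma~\ref{lem:candidate} shows that $\phi^{CF}(n)$ and $\phi^\ast(n)$ are feasible and pay exactly these rents. The $j$-th trial is therefore worth $s_j$ to a planner, $s_j-r_j^0$ to the principal if the finding is contractible, and $s_j-r_j^1$ if it is private. The three durations are ordered because these three values are.

\section{Discussion}

\paragraph{General contracts.} The lower bound applies to every feasible pair, so the sufficiency of direct mechanisms (Li's Lemma 1) is a consequence of the proof and not an input. Nor do I need his assumption that transfers are bounded along an infinite schedule.

\paragraph{Scope.} The assumption $p_L>0$, which is part of Li's main model, bounds expected effort costs and supplies the contraction in Step 2 of Appendix~\ref{app:bound}. I do not treat his extension to $p_L=0$, his description of all optimal contracts, or his variants of the model.

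\section{Conclusion}

Posted bonuses are optimal because they minimize, at every stage, both the agent's rent and his rent in the good state. Concealment matters only through the floor it puts under the payoff from a finding. That floor raises one coefficient of a positive recursion, and so weakly raises the cost of every trial.

\begin{appendices}

\section{Proof of Lemma \ref*{lem:ic}}\label{app:ic}

Unrolling \eqref{eq:H} and \eqref{eq:L} shows that $H_j$ and $L_j$ enter $U_A$ with the weights $\mu_0\gamma^{j-1}$ and $(1-\mu_0)(1-p_L)^{j-1}$, whose ratio is $\theta_j$, and that $Y_j$ enters with the weight $\mu_0\gamma^{j-1}f>0$. These weights do not depend on $\xi$. Each deviation below follows the given strategy up to a point that the agent can recognize, and none can raise $U_A$.

\emph{Quitting.} After $j-1$ silent trials, the agent can stop working for good. This replaces $H_j$ and $L_j$ by nonnegative numbers, which proves \eqref{eq:Q}. Quitting after a finding at trial $j$ likewise gives $Y_j\ge0$, which is \eqref{eq:C} for $\varepsilon=0$.

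\emph{Skipping.} When $j-1$ trials have been silent and the strategy calls for the $j$-th, the agent can shirk, and then continue as if he had worked and the trial had been silent. The contract sees the same history as after a silent trial. This replaces $H_j$ by $w_j+H_{j+1}$ and $L_j$ by $w_j+L_{j+1}$, which proves \eqref{eq:S}.

\emph{Concealing.} Let $\varepsilon=1$. After a finding at trial $j$, the agent can continue as if that trial had been silent. He then treats each later unsuccessful trial as a finding with probability $q$, independently, until he has done so once. The state is $H$, so his pretended outcomes have the same law as the true outcomes after $j$ silent trials in state $H$. This replaces $Y_j$ by $H_{j+1}$, which proves \eqref{eq:C} for $\varepsilon=1$. \hfill$\square$

\section{Proofs for Sections 3 and 4}

Fix the regime $\varepsilon$ and let $g:=\gamma+\varepsilon f$. Note that $0<g\le1-p_H$.

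\subsection{The Lower Bound}\label{app:bound}

\begin{lemma}\label{lem:bound}
There are numbers $0\le r_j^0\le r_j^1$, depending only on the primitives, such that every feasible pair in regime $\varepsilon$ has $U_A\ge\sum_{j\ge1}d_jr_j^\varepsilon$. Equality holds if $w\equiv0$, $d_j=0$ for all large $j$, and \eqref{eq:S} and \eqref{eq:C} bind for every $j$.
\end{lemma}

\emph{Proof}. \emph{Step 1: eliminating the bonus.} Multiply \eqref{eq:H} by $p_L$ and \eqref{eq:L} by $p_H$, and subtract:
\[
p_LH_j-p_HL_j=(p_H-p_L)(c_j-w_j)+p_L(fY_j+\gamma H_{j+1})-p_H(1-p_L)L_{j+1}.
\]
Adding $p_H$ times \eqref{eq:S} gives
\[
m_jH_j\ge(p_H-p_L)c_j+m_jw_j+p_L(fY_j+\gamma H_{j+1})+p_H\theta_jH_{j+1}+p_Hp_LL_{j+1}.
\]
In \eqref{eq:S} and in this inequality, use $w_j\ge0$, \eqref{eq:C}, and $L_{j+1}=V_{j+1}-\rho\theta_jH_{j+1}$. The result is
\begin{equation}\label{eq:system}
\begin{pmatrix}V_j\\ H_j\end{pmatrix}\ge\frac{(p_H-p_L)c_j}{m_j}\begin{pmatrix}0\\1\end{pmatrix}+M_j\begin{pmatrix}V_{j+1}\\ H_{j+1}\end{pmatrix},
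\qquad
M_j:=\begin{pmatrix}1&(1-\rho)\theta_j\\ p_Hp_L/m_j&a_j\end{pmatrix},
\end{equation}
where
\[
a_j:=\frac{p_L\,g+p_H\theta_j\,(1-\rho p_L)}{p_L+p_H\theta_j}.
\]
This is a weighted average of $g$ and $1-\rho p_L$, so $0<a_j\le1-\rho p_L<1$. All entries of $M_j$ are therefore positive. Only $a_j$ depends on $\varepsilon$, and it is larger when $\varepsilon=1$.

\emph{Step 2: $H_j$ is nonnegative.} By \eqref{eq:Q}, the second row of \eqref{eq:system} gives $H_j\ge a_jH_{j+1}$. Applying this $k$ times and using $H_{j+k}\ge-c/p_H$ gives $H_j\ge-(1-\rho p_L)^kc/p_H$ for every $k$. Hence $H_j\ge0$.

\emph{Step 3: iteration.} Apply \eqref{eq:system} for $j=1,\dots,N$, and drop the last term, which is nonnegative since $V_{N+1},H_{N+1}\ge0$. The first row gives
\[
U_A=(1-\mu_0)V_1\ge\sum_{j\le N}d_jr_j^\varepsilon,\qquad r_j^\varepsilon:=\frac{(1-\mu_0)(p_H-p_L)c}{m_j}\,\big[M_1\cdots M_{j-1}\big]_{12},
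\]
where $[\,\cdot\,]_{12}$ is the upper right entry and the empty product is the identity. By Step 1, $0\le r_j^0\le r_j^1$. Letting $N\to\infty$ proves the bound. Under the stated conditions for equality, \eqref{eq:system} is an equality for every $j$, and $V_{N+1}=H_{N+1}=0$ for large $N$. \hfill$\square$

\subsection{Attaining the Bound}

\begin{lemma}\label{lem:candidate}
Fix a finite $n\ge1$. Consider the direct mechanisms with uninformed duration $n$ and infinite informed durations that pay only success bonuses, as follows. In a period $t\le n$ the bonus is $b(t)$, except that it is $\underline b$ after a finding if $\varepsilon=0$. After period $n$ it is $\underline b$. Exactly one sequence $b(1),\dots,b(n)$ makes \eqref{eq:S} bind for all $j\le n$. The resulting mechanism is feasible and has $U_A=\sum_{j\le n}\delta^{j-1}r_j^\varepsilon$. Moreover, $b(n)=c/P_n$, and
\begin{equation}\label{eq:shape}
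\frac{c}{P_t}\ \le\ b(t)\ \le\ (1-\delta)\frac{c}{P_t}+\delta\,b(t+1)\qquad(t<n),
\end{equation}
where the second inequality is an equality if $\varepsilon=0$ and is strict if $\varepsilon=1$.
\end{lemma}

\emph{Proof}. \emph{Step 1: construction.} Under obedience $w\equiv0$, and $c_t=\delta^{t-1}c$ and $B_t=\delta^{t-1}b(t)$ for $t\le n$. For $t>n$, all of $c_t$, $B_t$, $Y_t$, $H_t$ and $L_t$ are zero. Constraint \eqref{eq:C} binds. Indeed, if $\varepsilon=0$, an informed agent earns zero. If $\varepsilon=1$, then in state $H$ a finding changes neither effort nor pay through period $n$, and the agent earns zero afterward in any case. Hence, for every $t\ge1$,
\begin{equation}\label{eq:candidate}
H_t=p_HB_t-c_t+gH_{t+1},\qquad L_t=p_LB_t-c_t+(1-p_L)L_{t+1}.
\end{equation}
So \eqref{eq:S} binds at $t$ if and only if
\begin{equation}\label{eq:bonus}
m_tB_t=(1+\theta_t)c_t+\theta_t(1-g)H_{t+1}+p_LL_{t+1}.
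\end{equation}
This determines $B_n,B_{n-1},\dots,B_1$ in turn, starting with $b(n)=c/P_n$.

\emph{Step 2: first differences.} For any sequence $X$, write $\nabla X_t:=X_t-X_{t+1}$. Binding \eqref{eq:S} reads $\nabla L_t=-\theta_t\nabla H_t$, which holds trivially for $t>n$ as well. Take differences in \eqref{eq:candidate} and use $(1-p_L)\theta_{t+1}=\gamma\theta_t$:
\[
\nabla H_t=p_H\nabla B_t-\nabla c_t+g\nabla H_{t+1},\qquad
-\theta_t\nabla H_t=p_L\nabla B_t-\nabla c_t-\gamma\theta_t\nabla H_{t+1}.
\]
Solving these two equations for $\nabla H_t$ and $\nabla B_t$ gives
\begin{align}
m_t\nabla H_t&=(p_H-p_L)\nabla c_t+(p_Lg+p_H\gamma\theta_t)\nabla H_{t+1},\label{eq:dH}\\
m_t\nabla B_t&=(1+\theta_t)\nabla c_t-\varepsilon f\theta_t\nabla H_{t+1}.\label{eq:dB}
\end{align}
Since $\nabla c_t\ge0$, $\nabla c_n>0$ and $\nabla H_{n+1}=0$, backward induction on \eqref{eq:dH} gives $\nabla H_t>0$ for all $t\le n$. Dividing \eqref{eq:dB} by $\delta^{t-1}m_t$ then proves the claims about the second inequality in \eqref{eq:shape}.

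It also follows that $H_t\ge0$, and hence that $V_t\ge0$, because binding \eqref{eq:S} gives $V_t=V_{t+1}+(1-\rho)\theta_tH_{t+1}$. As $\theta_t(1-g)\ge p_L\theta_{t+1}$, the last two terms of \eqref{eq:bonus} sum to at least $p_LV_{t+1}\ge0$. So $b(t)\ge c/P_t$. In particular, all bonuses are positive.

\emph{Step 3: obedience is optimal.} After period $n$ no bonus exceeds $\underline b$, so no strategy earns more than zero from then on, and obedience earns zero. Through period $n$, reports do not affect pay. It thus suffices to show that always working maximizes the payoff from periods $1,\dots,n$. Suppose, for backward induction, that working in periods $t+1,\dots,n$ is optimal after every history. An uninformed agent in period $t$ has made at most $t-1$ trials, so his odds are some $\theta\ge\theta_t$. His gain from working over shirking in period $t$ is
\[
\frac{\theta\,\nabla H_t+\nabla L_t}{1+\theta}=\frac{\theta-\theta_t}{1+\theta}\,\nabla H_t\ge0 .
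\]
An informed agent's gain is $Y_{t-1}-Y_t=\varepsilon\nabla H_t\ge0$. This completes the induction, so the mechanism is feasible. The value of $U_A$ follows from the equality case of Lemma~\ref{lem:bound}. \hfill$\square$

\subsection{Proof of Theorems \ref*{thm:cf} and \ref*{thm:main}}\label{app:theorems}

The mechanism of Lemma~\ref{lem:candidate} is $\phi^\ast(n)$ if $\varepsilon=1$, by definition. It is $\phi^{CF}(n)$ if $\varepsilon=0$, because its bonuses then satisfy \eqref{eq:cf}. By that lemma and \eqref{eq:surplus}, it gives the principal
\[
\Phi^\varepsilon(n):=\sum_{j\le n}\delta^{j-1}(s_j-r_j^\varepsilon).
\]
For $n=0$, the mechanism asks for nothing, pays nothing, and gives her $\Phi^\varepsilon(0)=0$.

\emph{Step 1: optimality.} Take any feasible pair and any finite $N\ge n_0^{FB}$. Since $s_j\le0\le r_j^\varepsilon$ for $j>N$, \eqref{eq:surplus} and Lemma~\ref{lem:bound} give
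\begin{equation}\label{eq:upper}
U_P\le\sum_{j\le N}d_j(s_j-r_j^\varepsilon)=\sum_{n=0}^{N}(z_n-z_{n+1})\,\Phi^\varepsilon(n),
\end{equation}
where $z_0:=1$, $z_j:=\delta^{1-j}d_j$ for $1\le j\le N$, and $z_{N+1}:=0$. The sequence $z$ is nonincreasing, because $\tau_1\ge1$ and $\tau_{j+1}\ge\tau_j+1$ for $j\ge1$. So the right side of \eqref{eq:upper} is a weighted average of values of $\Phi^\varepsilon$. The function $\Phi^\varepsilon$ is nonincreasing from $n_0^{FB}$ on, so it has a smallest maximizer $n^\varepsilon\le n_0^{FB}$. No feasible pair yields more than $\Phi^\varepsilon(n^\varepsilon)$. Hence $\phi^{CF}(n^0)$ and $\phi^\ast(n^1)$ are optimal in their regimes.

\emph{Step 2: the durations.} A feasible direct mechanism with finite uninformed duration $n$ yields at most $\Phi^\varepsilon(n)$, by \eqref{eq:upper} with $N\ge n$. It is therefore not optimal if $n<n^\varepsilon$, so $n_0^{CF}=n^0$ and $n_0^\ast=n^1$. Since $r_j^1\ge r_j^0$, every $n>n^0$ satisfies
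\[
\Phi^1(n)-\Phi^1(n^0)\le\Phi^0(n)-\Phi^0(n^0)\le0 .
\]
Thus $n_0^\ast\le n_0^{CF}\le n_0^{FB}$.

\emph{Step 3: parts (i) and (ii).} For $t<n$, Lemma~\ref{lem:candidate} gives
\[
b^\ast(t;n)<(1-\delta)\frac{c}{P_t}+\delta\,b^\ast(t+1;n).
\]
Substituting $c/P_t\le b^\ast(t;n)$ on the right proves (i). Comparing the display with \eqref{eq:cf}, backward from $b^\ast(n;n)=c/P_n=b^{CF}(n;n)$, proves (ii). \hfill$\square$

\end{appendices}
\end{document}
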